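\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\DR}{\sF\widehat{\otimes}\widehat{\Omega}^*_{D^{\wedge}/S,\delta}}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
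\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\title[Crystalline cohomology via the sheaf of lifts]{Crystalline cohomology over general bases via the sheaf of lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed subscheme of a smooth scheme $Y$ over an arbitrary divided power base, and let $\sF$ be a quasi-coherent crystal on Berthelot's extended crystalline site of $X$. Masullo proved that the cohomology of $\sF$ is the Zariski hypercohomology of its pd-adically completed de Rham complex on the divided power envelope of $X$ in $Y$. We give a short proof of this theorem, in both its global and its sheaf-theoretic form.

The proof studies one sheaf: the sheaf $\sL$ of maps to $\sF$ from the sheaf of lifts to $Y$. Moving a lift to first order defines a connection on $\sL$. Locally $\sL$ consists of the divided power series whose coefficients become divisible by every integer, so the Poincar\'e lemma is a shift of coefficients. We use no stratifications, no structure theory of divided power envelopes, and no \v{C}ech--Alexander double complex.
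\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Berthelot \cite[Appendice]{Ber} proposed a crystalline site over an arbitrary base. Its objects are the divided power thickenings whose ideal $J$ locally satisfies $n!J^{[n]}=0$ for some $n$. Over a torsion base this is no restriction, and over $\mathbf{Q}$ it says that $J$ is nilpotent, so the classical crystalline site and the infinitesimal site are both special cases. Masullo \cite{Mas} worked out the theory and proved its basic theorem. If $X$ is closed in a smooth scheme $Y$, then the cohomology of a quasi-coherent crystal on $X$ is computed by its de Rham complex on the divided power envelope, completed along the ideals $n!J^{[n]}$.

Masullo's proof adapts the method of Bhatt and de Jong \cite{BdJ}. It determines the structure of the envelopes of $X$ in all powers of $Y$ and forms a double complex from their completed de Rham complexes. One direction of this double complex is treated by cosimplicial homotopies and the other by a filtration argument. The result is then globalized through a change of topology and a comparison of spectral sequences.

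The older method of Grothendieck \cite{Gro} and Berthelot \cite{Ber}, \cite[\S\S6--7]{BO} resolves the crystal by a linearized de Rham complex, which is built from stratifications and differential operators. Outside the torsion case these objects become inverse systems, and their limits do not commute with tensor products or pullbacks. Liu \cite{Liu} has carried this out over $\mathbf{Q}$ using Artin--Rees pro-crystals. Our aim is a proof over a general base that needs neither apparatus.

\subsection{Two descriptions of one sheaf}

Let $P$ be the sheaf whose sections over a thickening $U\subset T$ are the maps $T\to Y$ extending $U\to Y$. It can be described in two ways. By the universal property of the envelope, $P$ is the union of the truncated envelopes $D_n$. By the lifting property of \'etale maps, a section of $P$ is locally just a tuple of elements of the ideal of $U$ in $T$.

For a quasi-coherent crystal $\sF$, put $\sL=\sHom(P,\sF)$. The first description shows that the direct image of $\sL$ on $X_{\rm Zar}$ is $\varprojlim \sF_{D_n}$. The second shows that, for $T$ small and affine,
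\[
\sL(T)=\Big\{\sum_\alpha m_\alpha x^{[\alpha]} \;:\; m_\alpha\in\sF(T),\ \text{each integer $k\ge1$ divides almost all } m_\alpha\Big\}.
\]
This condition survives termwise differentiation and integration, which is all that the Poincar\'e lemma requires. A section of $\sL$ is a function of a lift, so it can be differentiated without coordinates by moving the lift to first order. The resulting resolution of $\sF$ is global, and there is nothing to glue.

Several of the underlying ideas are old. The plan of resolving a crystal by acyclic sheaves coming from the envelope is due to Grothendieck and Berthelot, and $\sL$ plays the role of the linearization of $\sF_D$. Linearization is identified with a direct image from a localized topos in \cite[\S6]{BO}, and is defined that way in \cite[\S3]{LQ}; see also \cite[\S5]{LS}. The torsor structure of the envelope in coordinates is noted in \cite[1.6]{Bei}. The limit argument in Lemma \ref{vanish} is that of \cite[2.3]{BdJ}, and differentiation by means of square-zero extensions is standard in synthetic differential geometry \cite{Kock}. Our contribution is to put the crystal inside the $\sHom$ from the start, to define the differential on points, and to compute $\sL(T)$ as above. The first two steps remove the calculus of stratifications and linearized operators, and the third removes the completions from the Poincar\'e lemma.

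\subsection{Results}

Write $h:X\to S$ for the structure map and $u$ for the projection from the crystalline topos to $X_{\rm Zar}$. In Theorem \ref{main} we construct a natural isomorphism
\[
\R u_*\sF\simeq \DR
\]
in the derived category of $h^{-1}\sO_S$-modules. This is \cite[Prop.\,6.3.3, Rem.\,6.3.4]{Mas}, and applying $\R\Gamma(X_{\rm Zar},\cdot)$ gives the main theorem \cite[Thm.\,6.2.1]{Mas}. The hypotheses are the same as there. In particular, no flatness or finiteness is assumed of $\sF$, and no quasi-compactness or separatedness of the schemes. In \S\ref{complements} we check functoriality in the embedding and the base, and we deduce the \v{C}ech--Alexander description of $\R u_*\sF$. Apart from general sheaf theory, the proof uses only the four standard facts listed in \S\ref{initial}.

\section{Thickenings and the sheaf of lifts}

\subsection{Initial constructions}\label{initial}

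We abbreviate ``divided power'' to ``pd'', and write $J^{[n]}$ for the $n$th divided power of a pd ideal $J$. Fix a scheme $S$ with a quasi-coherent pd ideal $(\sI_0,\eta)$, an $S$-scheme $h:X\to S$ such that $\eta$ extends to $\sI_0\sO_X$, and a closed $S$-immersion of $X$ into a smooth $S$-scheme $Y$.

\begin{definition}
An object $(U,T,\delta)$ of ${\rm Cris}(X/S)$ consists of an open $U\subset X$, a closed $S$-immersion $U\hookrightarrow T$, and a pd structure $\delta$ on its ideal $\sJ_T$. We require that $\delta$ and $\eta$ extend to a pd structure on $\sJ_T+\sI_0\sO_T$ (that is, $\delta$ is \emph{compatible} with $\eta$), and that locally on $T$ we have $n!\sJ_T^{[n]}=0$ for some $n$. Morphisms are pd $S$-maps inducing inclusions of opens of $X$, and covers are Zariski covers. The topos is denoted $(X/S)_{\cris}$.

A sheaf $\sG$ induces a Zariski sheaf $\sG_T$ on each $T$. A \emph{quasi-coherent crystal} is an $\sO_{X/S}$-module $\sF$ such that every $\sF_T$ is quasi-coherent and $k^*\sF_T\to\sF_{T'}$ is an isomorphism for every morphism $k:T'\to T$.
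\end{definition}

From now on $\sF$ is a quasi-coherent crystal. We write $T$ both for $(U,T,\delta)$ and for the sheaf it represents. Since $x^n=n!\delta_n(x)$, the schemes $U$ and $T$ have the same underlying space. If $T$ is affine then $n!\sJ_T^{[n]}=0$ for all large $n$. Set-theoretic questions are settled by fixing a universe.

For a sheaf of sets $Z$ we put $\sG(Z)=\Hom(Z,\sG)$, with derived functors $\rH^i(Z,\sG)$ when $\sG$ is abelian. The projection $u:(X/S)_{\cris}\to X_{\rm Zar}$ is given by $(u^{-1}\mathscr{H})(T)=\mathscr{H}(U)$ and $(u_*\sG)(U)=\sG(\widetilde U)$, where $\widetilde U=u^{-1}U$ is a subobject of the final sheaf. Thus $\R\Gamma((X/S)_{\cris},\cdot)=\R\Gamma(X_{\rm Zar},\R u_*(\cdot))$.

We use the following facts.
\begin{itemize}
\item[(A)] The pd envelope $D=D_{Y,\eta}(X)$ is affine over $Y$ and carries a pd ideal $(\sJ,\delta)$, compatible with $\eta$, whose zero scheme is $X$. If $T$ is any $S$-scheme with a quasi-coherent pd ideal compatible with $\eta$, then an $S$-map $T\to Y$ carrying the zero scheme of that ideal into $X$ factors uniquely through a pd map $T\to D$ \cite[3.19, 3.20(4), 3.30]{BO}.
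\item[(B)] For a pd ring $(B,J)$, the algebra $B\langle x\rangle=\bigoplus_{\alpha\in\mathbf{N}^d}Bx^{[\alpha]}$ has a natural pd structure on $JB\langle x\rangle+\langle x\rangle_+$, where $\langle x\rangle_+$ is the span of the $x^{[\alpha]}$ with $\alpha\ne0$. Extending a pd map $(B,J)\to(B',J')$ to $B\langle x\rangle$ amounts to choosing images in $J'$ for $x_1,\dots,x_d$ \cite[Tag 07H5]{SP}.
\item[(C)] For a pd ring $(B,J,\delta)$ and a $B$-module $N$, the formula $\delta_k(b+z)=\delta_k(b)+\delta_{k-1}(b)z$ defines a pd structure on the ideal $J\oplus N$ of the square-zero extension $B\oplus N$ \cite[Tag 07HH]{SP}.
\item[(D)] Let $V\to V'$ be \'etale, let $T$ be a $V'$-scheme, and let $U\subset T$ be a closed subscheme with the same underlying space. Then every $V'$-map $U\to V$ extends uniquely to a $V'$-map $T\to V$ \cite[Tag 025H]{SP}.
\end{itemize}

Let $D_n\subset D$ be the zero scheme of $n!\sJ^{[n]}$. This ideal is stable under divided powers, so $D_n$ is an object of the site, thickening $X$. Write $y_n:D_n\to Y$ for the natural map.

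For an object $T$ and a quasi-coherent $\sO_T$-module $\sN$, let $T[\sN]=\Spec_T(\sO_T\oplus\sN)$, with the pd structure (C). This is again an object. Indeed, compatibility with $\eta$ follows by applying (C) to $\sJ_T+\sI_0\sO_T$, and $(\sJ_T\oplus\sN)^{[n+1]}\subset\sJ_T^{[n]}\sO_{T[\sN]}$. The crystal property for the projection $\pi:T[\sN]\to T$ gives
\begin{equation}\label{split}
\sF_{T[\sN]}=\sF_T\oplus(\sF_T\otimes_{\sO_T}\sN),
\end{equation}
where the first component is restriction along the zero section $T\to T[\sN]$.

Let $\Omega^1_{T/S,\delta}$ be the target of the universal $S$-linear derivation satisfying $\rd\delta_k(b)=\delta_{k-1}(b)\rd b$, and let $\Omega^q_{T/S,\delta}$ be its exterior powers. The rule $b\mapsto b+\rd b$ defines a morphism $p:T[\Omega^1_{T/S,\delta}]\to T$. The connection on $\sF_T$ is defined, as usual, by
\begin{equation}\label{usual}
p^*m=m+\nabla_T m
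\end{equation}
in the decomposition (\ref{split}). It extends to $\sF_T\otimes\Omega^*_{T/S,\delta}$ by the Leibniz rule.

\begin{definition}
The \emph{pd-adically completed de Rham complex} of $\sF$ is the complex of sheaves
\[
\DR:=\varprojlim_n\,\sF_{D_n}\otimes_{\sO_{D_n}}\Omega^*_{D_n/S,\delta}
\]
on $X_{\rm Zar}$, the limit being formed termwise.
\end{definition}

\subsection{The sheaf of lifts}

\begin{definition}
For an object $T$, let $P(T)$ be the set of $S$-maps $y:T\to Y$ extending $U\hookrightarrow Y$. We call $P$ the \emph{sheaf of lifts}. An object $T$ is \emph{small} if it is affine and $U$ lies in an open $V\subset Y$ admitting an \'etale $S$-map $(t_1,\dots,t_d):V\to\mathbf{A}^d_S$.
\end{definition}

Since $Y$ is smooth, every object is covered by small ones. For a small object $T=\Spec B$ with ideal $J$, we fix such coordinates $t_i$, and elements $b_i\in B$ lifting $t_i|_U\in B/J$. Put
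\[
B_n=B\langle x\rangle/n!\langle x\rangle_+^{[n]}=\bigoplus_{|\alpha|<n}Bx^{[\alpha]}\oplus\bigoplus_{|\alpha|\ge n}(B/n!B)x^{[\alpha]},\qquad T_n=\Spec B_n .
\]

\begin{proposition}\label{lifts}
\begin{itemize}
\item[(i)] The maps $y_n$ identify $\varinjlim D_n$ with $P$.
\item[(ii)] If $T$ is small then each $T_n$ is an object over $T$, and $\varinjlim T_n\simeq T\times P$. For affine $T'$, the pair $(a:T'\to T,\ y\in P(T'))$ corresponds to the map given by
\[
x_i\mapsto\xi_i:=y^*t_i-a^*b_i .
\]
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to compare sections over an affine object $T'$, say with ideal $J'$. Recall that $n!J'^{[n]}=0$ for all large $n$. By (A), a lift $T'\to Y$ factors uniquely through a pd map $T'\to D$, and this lands in $D_n$ for large $n$. This proves (i).

The ideal $n!\langle x\rangle_+^{[n]}$ is stable under divided powers. So (B), applied to $J$ and to $J+\sI_0B$, gives a pd structure compatible with $\eta$ on the ideal $K=JB_n+\langle x\rangle_+B_n$ of $U$ in $T_n$. Since $K^{[2m]}\subset J^{[m]}B_n+\langle x\rangle_+^{[m]}B_n$, we have $m!K^{[2m]}=0$ for large $m$. Hence $T_n$ is an object.

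Now fix $a:T'\to T$. By (B), the morphisms $T'\to T_n$ over $T$ are the tuples $\xi\in (J')^{\oplus d}$ with $n!\xi^{[\alpha]}=0$ for all $|\alpha|\ge n$, and every tuple satisfies this for large $n$. On the other hand, any $y\in P(T')$ lands in $V$. By (D), the lifts $y$ correspond bijectively to the tuples of functions $y^*t_i$ on $T'$ extending $t_i|_{U'}$. These are exactly the tuples $a^*b_i+\xi_i$ with $\xi\in(J')^{\oplus d}$.
\end{proof}

\section{A connection and its Poincar\'e lemma}

\subsection{Differentiating along lifts}

Define
\[
\sL=\sHom(P,\sF),\qquad\text{so that}\qquad \sL(Z)=\sF(Z\times P).
\]
A section $s\in\sL(T)$ is a rule assigning an element $s(a,y)\in\sF(T')$ to each $a:T'\to T$ and $y\in P(T')$, compatibly with pullback in $T'$. The rules $s(a,y)=a^*m$ give a map $\sF\to\sL$.

We write $\sO_Y$ and $\Omega^q_Y=\Omega^q_{Y/S}$ also for the topological restrictions of these sheaves to $X$, and for the inverse images of those restrictions under $u$. Then $\sL$ is an $\sO_Y$-module via $(fs)(a,y)=(y^*f)\,s(a,y)$. As $\Omega^1_Y$ is finite locally free, a section of $\sL\otimes_{\sO_Y}\Omega^1_Y$ is a rule of the same kind with values in $\Gamma(T',\sF_{T'}\otimes y^*\Omega^1_Y)$.

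Every lift $y\in P(T')$ has a canonical first-order deformation
\[
\widetilde y:T'[y^*\Omega^1_Y]\to Y,\qquad \widetilde y^{\,*}f=y^*f+y^*\rd f .
\]
This is again a lift, and its restriction to the zero section is $y$. So in the decomposition (\ref{split}) we may write
\begin{equation}\label{conn}
s(a\pi,\widetilde y)=s(a,y)+(\nabla s)(a,y),\qquad (\nabla s)(a,y)\in\Gamma(T',\sF_{T'}\otimes y^*\Omega^1_Y).
\end{equation}
The formation of $\widetilde y$ commutes with pullback in $T'$, so (\ref{conn}) defines an additive map
\[
\nabla:\sL\to\sL\otimes_{\sO_Y}\Omega^1_Y .
\]
Multiplying (\ref{conn}) by $y^*f+y^*\rd f$ gives $\nabla(fs)=f\nabla s+s\otimes\rd f$. Thus $\nabla$ is a connection relative to $S$. It extends by the Leibniz rule to the sheaves $\sL^q:=\sL\otimes_{\sO_Y}\Omega^q_Y$.

\subsection{Series with divisible coefficients}

For an abelian group $N$, let $N\{x_1,\dots,x_d\}$ be the group of formal series $\sum_\alpha m_\alpha x^{[\alpha]}$ with $m_\alpha\in N$ such that, for each $k\ge1$, all but finitely many $m_\alpha$ lie in $kN$. It has commuting endomorphisms
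\[
\partial_i\Big(\sum m_\alpha x^{[\alpha]}\Big)=\sum m_{\alpha+e_i}x^{[\alpha]},
\]
where $e_1,\dots,e_d$ is the standard basis of $\mathbf{N}^d$.

\begin{proposition}[Poincar\'e lemma]\label{poincare}
Let $T$ be small and $N=\sF(T)$. Then $\sL(T)=N\{x_1,\dots,x_d\}$ and $\nabla s=\sum_i\partial_is\otimes\rd t_i$. The connection $\nabla$ is integrable, and
\[
0\to\sF\to\sL^0\xrightarrow{\ \nabla\ }\sL^1\xrightarrow{\ \nabla\ }\sL^2\to\cdots
\]
is exact.
\end{proposition}

\begin{proof}
By Proposition \ref{lifts}(ii) and the crystal property,
\[
\sL(T)=\varprojlim_n N\otimes_BB_n=\varprojlim_n\Big(\bigoplus_{|\alpha|<n}Nx^{[\alpha]}\oplus\bigoplus_{|\alpha|\ge n}(N/n!N)x^{[\alpha]}\Big).
\]
An element of this limit has a coefficient $m_\alpha\in N$ for each $\alpha$, read off at any level $n>|\alpha|$, and these coefficients determine it. A family $(m_\alpha)$ occurs precisely when it defines a finite sum at each level $n$, that is, when almost all $m_\alpha$ lie in $n!N$. Hence $\sL(T)=N\{x_1,\dots,x_d\}$. The map $\sF(T)\to\sL(T)$ is the inclusion of the constant series.

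For affine $T'$, the value of $s=\sum m_\alpha x^{[\alpha]}$ at $(a,y)$ is the finite sum $\sum\xi^{[\alpha]}a^*m_\alpha$. Replacing $(a,y)$ by $(a\pi,\widetilde y)$ replaces $\xi_i$ by $\xi_i+y^*\rd t_i$. By (C), this replaces $\xi^{[\alpha]}$ by
\[
\xi^{[\alpha]}+\sum_{i:\,\alpha_i>0}\xi^{[\alpha-e_i]}\,y^*\rd t_i .
\]
So $\nabla s=\sum\partial_is\otimes\rd t_i$. Therefore $\sL^*(T)$ is the Koszul complex $K_d$ of the commuting operators $\partial_1,\dots,\partial_d$ on $N\{x_1,\dots,x_d\}$. In particular $\nabla^2=0$.

The operator $\partial_d$ is surjective, because $\sum m_\alpha x^{[\alpha]}\mapsto\sum m_\alpha x^{[\alpha+e_d]}$ preserves the condition on coefficients. Its kernel is $N\{x_1,\dots,x_{d-1}\}$. Now $K_d$ is the shifted cone of $\partial_d$ acting on the Koszul complex of $\partial_1,\dots,\partial_{d-1}$, so the inclusion $K_{d-1}\to K_d$ is a quasi-isomorphism. By induction $K_d$ is a resolution of $K_0=N$. Since small objects cover every object, the sequence of sheaves is exact.
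\end{proof}

\begin{remark}
If $N$ is killed by a positive integer then $N\{x\}$ consists of the divided power polynomials. If $N$ is a $\mathbf{Q}$-vector space then it consists of all formal series. So the proposition specializes to the classical crystalline and infinitesimal Poincar\'e lemmas. The same divisibility condition appears in the definition of pd quasi-nilpotence in \cite[\S3.2]{Mas}.
\end{remark}

\section{The comparison theorem}

\subsection{Acyclicity}

Call a sheaf of sets \emph{ind-affine} if it is the direct limit of a sequence $Z_1\to Z_2\to\cdots$ of closed immersions of affine objects. By Proposition \ref{lifts}, the sheaf $T\times P$ is ind-affine when $T$ is small. So is $\widetilde U\times P=\varinjlim D_n|_U$ when $U=X\cap V$ for an affine open $V\subset Y$. Fix a resolution $\sF\to\sK^*$ by injective abelian sheaves.

\begin{lemma}\label{vanish}
If $Z$ is ind-affine then $0\to\sF(Z)\to\sK^0(Z)\to\sK^1(Z)\to\cdots$ is exact.
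\end{lemma}

\begin{proof}
Write $Z=\varinjlim Z_n$ as above, and let $C_n$ be the same complex with $Z_n$ in place of $Z$. An injective abelian sheaf takes monomorphisms of sheaves of sets to surjections. Applying this to open immersions shows that $\sK^*_{Z_n}$ is a flasque resolution of the quasi-coherent sheaf $\sF_{Z_n}$. As $Z_n$ is affine, $C_n$ is exact. Applying it to $Z_n\to Z_{n+1}$ shows that $\sK^q(Z_{n+1})\to\sK^q(Z_n)$ is surjective. The map $\sF(Z_{n+1})\to\sF(Z_n)$ is surjective by the crystal property. Hence there is a short exact sequence of complexes $0\to\varprojlim C_n\to\prod C_n\to\prod C_n\to0$, and $\varprojlim C_n$ is exact.
\end{proof}

\begin{proposition}\label{acyclic}
We have $u_*\sL=\varprojlim\sF_{D_n}$. If $U=X\cap V$ for an affine open $V\subset Y$, then $\rH^i(\widetilde U,\sL)=0$ for $i>0$. In particular $\R^iu_*\sL=0$ for $i>0$.
\end{proposition}

\begin{proof}
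For any open $U\subset X$ we have $\sL(\widetilde U)=\sF(\widetilde U\times P)=\varprojlim\sF_{D_n}(U)$. The functor $\sHom(P,\cdot)$ on abelian sheaves preserves injectives, since its left adjoint $\mathbf{Z}[P]\otimes(\cdot)$ is exact. By Lemma \ref{vanish} for $Z=T\times P$ with $T$ small, $\sHom(P,\sK^*)$ is therefore an injective resolution of $\sL$. Its sections over $\widetilde U$ form the complex $\sK^*(\widetilde U\times P)$. For $U$ as in the statement, this is exact in positive degrees by Lemma \ref{vanish} again. Such opens form a basis of $X$.
\end{proof}

\subsection{Global comparison: statement and proof}

\begin{theorem}[Masullo]\label{main}
For every quasi-coherent crystal $\sF$ in $(X/S)_{\cris}$ there is a natural isomorphism
\[
\R u_*\sF\simeq\DR
\]
in the derived category of $h^{-1}\sO_S$-modules on $X_{\rm Zar}$. Consequently
\[
\R\Gamma((X/S)_{\cris},\sF)\simeq\R\Gamma(X_{\rm Zar},\DR).
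\]
\end{theorem}

\begin{proof}
Locally on $X$, each $\sL^q$ is a finite direct sum of copies of $\sL$. By Proposition \ref{acyclic} it is $u_*$-acyclic, and
\[
u_*\sL^q=(u_*\sL)\otimes_{\sO_Y}\Omega^q_Y=\varprojlim_n\,\sF_{D_n}\otimes_{\sO_{D_n}}y_n^*\Omega^q_Y .
\]
So Proposition \ref{poincare} gives isomorphisms
\begin{equation}\label{zigzag}
\R u_*\sF\xrightarrow{\ \simeq\ }\R u_*\sL^*\xleftarrow{\ \simeq\ }u_*\sL^* .
\end{equation}
They are $h^{-1}\sO_S$-linear and functorial in $\sF$. The maps $y_n^*\Omega^q_Y\to\Omega^q_{D_n/S,\delta}$ induce maps
\[
\rho:u_*\sL^q\to\varprojlim_n\,\sF_{D_n}\otimes\Omega^q_{D_n/S,\delta},
\]
and it remains to check that they form an isomorphism of complexes.

\emph{The map $\rho$ is bijective.} Let $\sN$ be a quasi-coherent $\sO_D$-module. An $S$-linear pd derivation $\sO_D\to\sN$ is the same as a pd $S$-map $D[\sN]\to D$ restricting to the identity on $D$. By (A), this is the same as an $S$-map $D[\sN]\to Y$ extending $D\to Y$, that is, an $S$-derivation $\sO_Y\to\sN$. Thus $\Omega:=\Omega^1_{D/S,\delta}$ is the pullback of $\Omega^1_Y$, and $y_n^*\Omega^1_Y=\Omega/n!\sJ^{[n]}\Omega$. The module $\Omega^1_{D_n/S,\delta}$ is the further quotient by the submodule generated by $\rd(n!\sJ^{[n]})$, which lies in $(n-1)!\sJ^{[n-1]}\Omega$. So we have a tower of quotients of $\Omega$,
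\[
\cdots\to y_n^*\Omega^1_Y\to\Omega^1_{D_n/S,\delta}\to y_{n-1}^*\Omega^1_Y\to\Omega^1_{D_{n-1}/S,\delta}\to\cdots .
\]
After taking $q$th exterior powers and tensoring with the $\sF_{D_n}$, the two inverse systems still interleave. Hence their limits agree.

\emph{The map $\rho$ commutes with differentials.} By the Leibniz rule it suffices to check this in degree $0$. A section $s$ of $u_*\sL$ over $U$ is a rule $y\mapsto s(y)$ on lifts of objects lying over $U$, and $\rho(s)=(s(y_n))_n$. Take $T=D_n|_U$ and $y=y_n$. The map $y^*\Omega^1_Y\to\Omega^1_{T/S,\delta}$ induces a morphism $r:T[\Omega^1_{T/S,\delta}]\to T[y^*\Omega^1_Y]$ over $T$. We have $\widetilde yr=yp$, since both send $f$ to $y^*f+\rd(y^*f)$. Therefore
\[
p^*s(y)=s(yp)=r^*s(\widetilde y).
\]
Comparing (\ref{usual}) with (\ref{conn}), we see that $\nabla_T(s(y))$ is the image of $(\nabla s)(y)$, as required.
\end{proof}

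\begin{remark}
If $\sL^*\to\mathscr{E}^*$ is an injective resolution, then $\mathscr{E}^*$ also resolves $\sF$, and (\ref{zigzag}) is represented by the single quasi-isomorphism $u_*\sL^*\to u_*\mathscr{E}^*$. So the theorem holds equally in the derived $\infty$-category. The isomorphism is constructed independently of the zig-zag in \cite[\S6.2]{Mas}, and we do not compare the two maps.
\end{remark}

\subsection{Functoriality and \v{C}ech--Alexander complexes}\label{complements}

Let $X'\subset Y'$ over $(S',\sI_0',\eta')$ be a second embedding as in \S\ref{initial}, and denote the associated objects with primes. Suppose given a pd map $S'\to S$, and a map $g:Y'\to Y$ over it that restricts to $f:X'\to X$.

Call a pd map $T'\to T$ between objects of the two sites an \emph{$f$-morphism} if it is compatible with $f$ and with $S'\to S$. Functoriality of crystalline cohomology is defined by the morphism of topoi $f_{\cris}$ for which $f_{\cris}^{-1}T$ is the sheaf of $f$-morphisms to $T$; see \cite[\S5]{BO} and \cite[\S6.1]{Mas}. Let $\sF'$ be a quasi-coherent crystal on $X'$, and let $\varphi:f_{\cris}^{-1}\sF\to\sF'$ be a map that is linear over the map of structure sheaves.

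\begin{proposition}\label{natural}
The isomorphisms of Theorem \ref{main} fit into a commutative square
\[
\xymatrix{
\R u_*\sF\ar[r]^-{\simeq}\ar[d]&\DR\ar[d]\\
\R f_*\R u'_*\sF'\ar[r]^-{\simeq}&\R f_*\big(\sF'\widehat{\otimes}\widehat{\Omega}^*_{D'^{\wedge}/S',\delta'}\big)
}
\]
in which the left map is induced by $\varphi$, and the right map is pullback along the maps $D'_n\to D_n$ induced by $g$.
\end{proposition}

\begin{proof}
By (A), $f_{\cris}^{-1}P=\varinjlim f_{\cris}^{-1}D_n$ is the sheaf of $S$-maps $T'\to Y$ extending $f|_{U'}$. So composition with $g$ gives a map $P'\to f_{\cris}^{-1}P$. The composite
\[
f_{\cris}^{-1}\sL\times P'\to f_{\cris}^{-1}(\sL\times P)\to f_{\cris}^{-1}\sF\to\sF'
\]
defines a map $\psi:f_{\cris}^{-1}\sL\to\sL'$, which is linear over $g^*$ and extends $\varphi$.

Let $\sigma$ be a section of $f_{\cris}^{-1}\sL$ over $T'$, and let $y'\in P'(T')$. Locally on $T'$ we can write $(\sigma,gy')=(k^*s,yk)$ for an $f$-morphism $k:T'\to T$ and a pair $(s,y)\in\sL(T)\times P(T)$. Then $\psi(\sigma)(\id,y')=k^*s(\id,y)$. The maps $k$ and $\rd g$ induce an $f$-morphism
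\[
\widetilde k:T'[y'^*\Omega^1_{Y'}]\to T[y^*\Omega^1_Y]\qquad\text{with}\qquad\pi\widetilde k=k\pi,\quad\widetilde y\,\widetilde k=g\,\widetilde{y'} .
\]
Hence $\psi(\sigma)(\pi,\widetilde{y'})=\widetilde k^*s(\pi,\widetilde y)$, and (\ref{conn}) shows that $\psi$ commutes with the connections. It therefore extends to a map of resolutions $f_{\cris}^{-1}\sL^*\to\sL'^*$, which gives a map between the two diagrams (\ref{zigzag}). Taking $k$ to be $D'_n\to D_n$ identifies the induced map on the last terms with the stated pullback.
\end{proof}

In particular, the completed de Rham complex depends in the derived category only on $X$ and $\sF$, and it does so functorially. For $\sF=\sO_{X/S}$ in characteristic $0$, this is Hartshorne's theorem on independence of the embedding \cite[Ch.\,II, Thm.\,1.4]{Har}.

Finally, for $\nu\ge0$ the diagonal embeds $X$ as a closed subscheme of an open in $Y^{\nu+1}$, which we take to be all of $Y^{\nu+1}$ if $Y$ is separated over $S$. Let $D(\nu)_n$ be the corresponding truncated envelopes. The sheaves $\widehat{\sF}(\nu)=\varprojlim_n\sF_{D(\nu)_n}$ form the \v{C}ech--Alexander complex $\widehat{\sF}(*)$; compare \cite[Thm.\,4.1.1, Rem.\,6.3.5]{Mas}.

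\begin{corollary}
There is a natural isomorphism $\R u_*\sF\simeq\widehat{\sF}(*)$. If $S$ and $Y$ are affine, then $\R\Gamma((X/S)_{\cris},\sF)$ is represented by each of the complexes $\Gamma(X,\widehat{\sF}(*))$ and $\Gamma(X,\DR)$.
\end{corollary}

\begin{proof}
The sheaf of lifts for the $\nu$th embedding is $P^{\nu+1}$. By Proposition \ref{acyclic}, the sheaf $\sL(\nu)=\sHom(P^{\nu+1},\sF)$ is $u_*$-acyclic, with direct image $\widehat{\sF}(\nu)$. A small object $T$ has a lift $y\in P(T)$ by Proposition \ref{lifts}(ii), and substituting $y$ into the first argument contracts the augmented complex $\sF(T)\to\sL(*)(T)$. So $\sL(*)$ is a resolution of $\sF$, which proves the first assertion.

If $S$ and $Y$ are affine, then Proposition \ref{acyclic} with $V=Y^{\nu+1}$ shows that each $\sL(\nu)$ has no higher cohomology on $(X/S)_{\cris}$. The same holds for $\sL^q$, which is then a direct summand of a finite sum of copies of $\sL$. Taking global sections of the two resolutions gives the second assertion.
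\end{proof}

\begin{thebibliography}{BdJ}

\bibitem[Bei]{Bei} A.~Beilinson, \emph{On the crystalline period map}, Cambridge J. Math. \textbf{1} (2013), 1--51.

\bibitem[Ber]{Ber} P.~Berthelot, \emph{Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$}, Lecture Notes in Math. \textbf{407}, Springer, 1974.

\bibitem[BO]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[BdJ]{BdJ} B.~Bhatt and A.~J.~de Jong, \emph{Crystalline cohomology and de Rham cohomology}, arXiv:1110.5001.

\bibitem[Gro]{Gro} A.~Grothendieck, \emph{Crystals and the de Rham cohomology of schemes}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 306--358.

\bibitem[Har]{Har} R.~Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{45} (1975), 5--99.

\bibitem[Koc]{Kock} A.~Kock, \emph{Synthetic differential geometry}, 2nd ed., Cambridge University Press, 2006.

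\bibitem[LS]{LS} B.~Le Stum, \emph{The overconvergent site II. Cohomology}, arXiv:0707.1809.

\bibitem[LQ]{LQ} B.~Le Stum and A.~Quir\'os, \emph{The filtered Poincar\'e lemma in higher level (with applications to algebraic groups)}, arXiv:math/0409564.

\bibitem[Liu]{Liu} H.~Liu, \emph{Infinitesimal cohomology and singular cohomology}, arXiv:2612.14200.

\bibitem[Mas]{Mas} A.~M.~Masullo, \emph{Crystalline cohomology over general bases}, arXiv:2011.11182.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
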